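# Exchangeable structures up to isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the distribution that a random countable structure induces on isomorphism classes. We show that a random structure can be relabeled so as to become exchangeable if and only if each formula of $\mathcal L_{\omega_1,\omega}$ almost surely witnesses no nontrivial definable closure. For a deterministic structure this is the theorem of Ackerman, Freer and Patel. We give complete invariants for exchangeable structures up to relabeling, and show that every ergodic one is a relabeling of an i.i.d. sample from a single Borel structure. We then prove that every Borel isomorphism invariant of an ergodic structure is either almost surely constant or at least as complex as a countable set of reals. This dichotomy extends to all ergodic measure-preserving actions of oligomorphic groups.

## 1. Introduction

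A random countable structure is *exchangeable* when its distribution does not depend on how its points are numbered. Such structures arise as limits of dense graphs and hypergraphs, as Aldous–Hoover arrays, and as invariant measures in model theory. The numbering is usually an artifact of the construction, and what matters is the isomorphism type of the outcome. Ackerman, Freer and Patel [AFP16] determined the possible outcomes when this type is deterministic. Ackerman, Freer, Kruckman and Patel [AFKP] studied the *properly ergodic* case, in which every isomorphism class has probability zero.

In this paper the random isomorphism type is itself the object to be classified. We determine which such types come from exchangeable structures, when two exchangeable structures have the same type, and how complicated a nonconstant invariant must be.

### 1.1. Exchangeable relabelings

A *relabeling* of a random structure $M$ is its image under a random permutation, which may depend on $M$. Our main result is Theorem 5.3:

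> *A random countable structure has an exchangeable relabeling if and only if, for each formula $\psi(\bar x,y)$ of $\mathcal L_{\omega_1,\omega}$, almost surely no instance $\psi(\bar c,y)$ has a unique solution lying outside $\bar c$.*

Nothing is assumed about the distribution of $M$. Earlier existence theorems prescribe a single isomorphism class [PV, AFP16] or a countable theory [AFP17, AFKP]; the result of [AFP17] answers a question of Gaifman [G]. Here the probabilities of all infinitary sentences are prescribed at once. One cannot apply [AFP16] to each outcome separately, since every outcome may be rigid (Example 3.1).

As in those papers, the proof repeatedly splits the points of a finite configuration. The new feature is that the configuration is random, and a duplicate of a point need only have the right *distribution* of types. This also gives a short proof of the theorem of [AFP16].

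### 1.2. Ergodic structures up to isomorphism

Two exchangeable structures are relabelings of one another exactly when, for a suitable countable fragment, their theories have the same distribution and their distributions of $n$-types have the same null sets (Theorem 4.4). Tsirelson [Ts] obtained results of this kind for random countable sets of reals.

We deduce that every ergodic structure is a relabeling of an i.i.d. sample from one Borel structure (Theorem 6.2). So, up to isomorphism, the Aldous–Hoover–Kallenberg representation needs random variables only at the vertices. Previously this was known only up to equivalence in a given countable fragment [AFKP, Corollary 6.10].

Next, [AFKP, Corollary 4.8] shows that a sentence with a properly ergodic model has continuum many countable models. We prove a dichotomy for arbitrary invariants (Theorem 7.2). A Borel homomorphism from isomorphism to an analytic equivalence relation $E$ either sends almost every sample into one class, or yields a Borel reduction of equality of countable sets of reals to $E$. The model for this statement is a Baire category theorem of Kanovei, Sabok and Zapletal [KSZ, Chapter 6] about countable sets of reals. Marker [Ma] proved a related lower bound for first-order theories with uncountably many types.

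Finally, we extend the sampling theorem and the dichotomy to the automorphism group of any $\aleph_0$-categorical structure (Theorem 8.3). This uses a theorem of Jahel and Tsankov [JT]. It complements the results of Jahel and Joseph [JJ] on stabilizers, and needs no assumption on algebraicity or imaginaries.

### 1.3. Outline of paper

Section 2 fixes notation and Section 3 gives examples. Section 4 develops a back-and-forth method for random structures. Section 5 proves the main theorem. Sections 6 and 7 contain the sampling theorem and the dichotomy, and Section 8 treats oligomorphic groups.

## 2. Preliminaries

### 2.1. Random structures and profiles

Languages are countable and relational, with positive arities. We write $[n]=\{0,\dots,n-1\}$, and $\mathrm{Str}_L$ for the space of $L$-structures with domain $\mathbb N$. *Formula* means formula of $\mathcal L_{\omega_1,\omega}$ unless stated otherwise. The isomorphism-invariant Borel subsets of $\mathrm{Str}_L$ are exactly the sets $\mathrm{Mod}(\varphi)$ for sentences $\varphi$. Two disjoint invariant analytic sets are separated by an invariant Borel set. See [Kec, §§14, 16] for both facts.

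A **random structure** is a random element $M$ of $\mathrm{Str}_L$. Probability spaces are standard, and we freely enlarge them by independent uniform variables. A **random tuple** is a random element of $\mathbb N^n$ on the same space, with arbitrary dependence on $M$.

An invariant probability measure is **ergodic** if every almost surely invariant Borel set has measure $0$ or $1$. Following [AFKP], an ergodic $\mathrm{Sym}(\mathbb N)$-invariant probability measure $\mu$ on $\mathrm{Str}_L$ is an **ergodic structure**, and $\mathrm{Th}(\mu)$ is the set of sentences of measure $1$.

**Definition 2.1.** The sets $\{(N,\bar b):N\models\psi(\bar b)\}$ form a $\sigma$-algebra $\mathcal D_n$ on $\mathrm{Str}_L\times\mathbb N^n$. The **profile** of a finite Borel measure on this space is its restriction to $\mathcal D_n$. We write $(M,\bar a)\equiv(N,\bar b)$ if the two distributions have the same profile.

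Thus $M\equiv N$ means that each sentence has the same probability for $M$ and for $N$.

### 2.2. Trivial definable closure

**Definition 2.2.** A random structure $M$ has **trivial dcl** if, for each formula $\psi(\bar x,y)$, almost surely there is no tuple $\bar c$ such that $\psi(\bar c,y)$ has exactly one solution and this solution is outside $\bar c$.

The exceptional null set may depend on $\psi$. For deterministic $M$, Scott's analysis shows that this is the group-theoretic condition of [AFP16]: the pointwise stabilizer of a finite set fixes no further point.

### 2.3. The Aldous–Hoover–Kallenberg theorem

Let $\mathcal P$ be the set of nonempty finite subsets of $\mathbb N$. Call $\Phi\colon\mathbb R^{\mathcal P}\to\mathrm{Str}_L$ **local** if for each atomic formula $\psi(x_0,\dots,x_{n-1})$ there is a Borel set $B_\psi$ such that, for all injective tuples $\bar a$,
$$\Phi(u)\models\psi(\bar a)\iff \big(u_{\{a_i:i\in I\}}\big)_{\emptyset\ne I\subseteq[n]}\in B_\psi .$$
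Local maps are Borel and equivariant. Let $\xi=(\xi_A)_{A\in\mathcal P}$ be independent standard Gaussian variables.

**Theorem 2.3** ([Kal05, Chapter 7]; see [AFKP, §2.4]). *An exchangeable structure is ergodic if and only if its restrictions to disjoint finite sets are independent. Every ergodic structure is the distribution of $\Phi(\xi)$ for some local $\Phi$. Every exchangeable structure is distributed as $\Phi_r(\xi)$, for a Borel family of local maps and a real random variable $r$ independent of $\xi$.*

A **measured structure** $(\mathbb M,\lambda)$ is a structure with standard Borel domain and Borel relations, together with an atomless probability measure. Its **sample** is the structure on $\mathbb N$ induced by a $\lambda$-i.i.d. sequence.

### 2.4. Borel reducibility

A **homomorphism** between equivalence relations sends equivalent points to equivalent points. A **reduction** also sends inequivalent points to inequivalent points. We write $\le_B$ for the existence of a Borel reduction.

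For $z,z'\in(2^{\mathbb N})^{\mathbb N}$, write $z=^+z'$ if the two sequences have the same range. The relation $=^+$ is not Borel reducible to any $F_\sigma$ equivalence relation, nor to any orbit equivalence relation of a Polish group with a complete left-invariant metric [Kan, Chapter 17]. In particular, it is not reducible to a countable Borel equivalence relation.

## 3. Examples

These examples illustrate the theorems and their limits. They are not used in the proofs.

**Example 3.1** (Sets of reals). Countably many unary predicates attach a real label to each point. Independent uniform labels give the kaleidoscope random predicate of [AFKP]. It has trivial dcl, although almost every outcome is rigid. By contrast, take the labels $x+q \bmod 1$ for $q\in\mathbb Q/\mathbb Z$, with $x$ uniform. A single formula defines the point at distance $1/2$ from a given point, so no enumeration of this set is exchangeable.

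**Example 3.2** (A colored line). On $\mathbb Z\times\mathbb N$, join each column to the next by all directed edges, and color the columns by independent fair coins. Every outcome has trivial dcl, so there is an exchangeable relabeling. By ergodicity of the shift, every sentence has probability $0$ or $1$. However, the shift orbit of the coloring is an invariant that is not almost surely constant, and it takes values in a countable Borel equivalence relation. By Theorem 7.2, no relabeling is ergodic.

**Example 3.3** (Gaussian samples). Sample i.i.d. points from a Gaussian measure with full support in $\ell^2$, and record their distances. Given $n\ge1$ sample points with affine span $V$, the distances from a new point encode its projection to $V$ and its distance to $V$.

The projection is a nondegenerate Gaussian. Given the projection, the squared distance is a sum of independent variables $(m_k+\sigma_kg_k)^2$, with $\sigma_k>0$ and $g_k$ standard Gaussian. The first term has positive density on $(0,\infty)$, and the sum of the others has $0$ in its support. So the joint distribution is equivalent to Lebesgue measure on $V\times(0,\infty)$, whichever Gaussian measure we started with. By Corollary 4.5, the samples from any two such measures can be coupled to be almost surely isometric.

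**Example 3.4** (Two layers). Assign each point to $P$ or $Q$ by a fair coin. Give the points of $P$ independent uniform labels, and join $P$ to $Q$ by independent fair edges. We claim that isomorphism is not Borel reducible to $=^+$ on any invariant conull Borel set.

Let $h$ be a Borel homomorphism to $=^+$ on such a set. By the Baire category theorem, $r$ is an entry of $h(M)$ exactly when, for some $k$ and $\bar a$, it is the $k$th entry for comeager many enumerations of $M$ beginning with $\bar a$. Vaught transforms are given by formulas [Kec, §16]. So for some countable fragment $F$, the range of $h(M)$ is determined by the set of $F$-types realized in $M$. By Corollary 4.5, $F$-types are almost surely fixed functions of quantifier-free types. Two samples with the same partition and labels, but independent edges, realize the same quantifier-free types and are almost surely nonisomorphic. Hence $h$ is not a reduction.

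Obstructions of this kind are studied more generally by Shani [S].

## 4. Back-and-forth for random structures

We run Scott's back-and-forth argument on random tuples, matching profiles instead of types.

**Lemma 4.1.** *Suppose $(M,\bar a)\equiv(N,\bar b)$, and let $d$ be a random element of $N$. Then there is a random element $c$ of $M$ with $(M,\bar a,c)\equiv(N,\bar b,d)$.*

*Proof.* Let $\rho$ be the profile of $(N,\bar b,d)$. Call a sequence $w=(w_j)_{j\in\mathbb N}$ of nonnegative random variables *admissible* if $\sum_jw_j\le1$ and
$$\rho_w(\psi):=\sum_j\mathbb E\big[w_j;\ M\models\psi(\bar a,j)\big]\le\rho(\psi)$$
for all formulas $\psi(\bar x,y)$. There is a maximal admissible $w$, by exhaustion: repeatedly add an increment whose mass is at least half the supremum available, and pass to the limit.

Put $u=1-\sum_jw_j$ and $\rho'=\rho-\rho_w$. For formulas $\chi(\bar x)$ the hypothesis gives $\rho'(\chi)=\mathbb E[u;\ M\models\chi(\bar a)]$. Suppose $\rho'\ne0$, and consider the measures
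$$\tau_j(\psi)=\mathbb E\big[u;\ M\models\psi(\bar a,j)\big].$$
If they are all singular to $\rho'$, there is a formula $\psi$ with $\rho'(\neg\psi)=0$ and $\tau_j(\psi)=0$ for all $j$. This is impossible, since then
$$0<\rho'(\psi)\le\rho'(\exists y\,\psi)\le\sum_j\tau_j(\psi)=0 .$$
So $\tau_j\wedge\rho'\ne0$ for some $j$. Let $f\le1$ be its density with respect to $\tau_j$. Adding $u\,f(M,\bar a,j)$ to $w_j$ preserves admissibility, contrary to maximality.

Thus $\rho'=0$, and $u=0$ almost surely. Let $c=j$ with conditional probability $w_j$. ∎

Coupling theorems of the following kind are due to Thorisson [Th] for locally compact groups and to Tsirelson [Ts] for countable sets. Tsirelson's method uses Kellerer's duality theorem; we give a direct proof.

**Theorem 4.2.** *We have $M\equiv N$ if and only if some relabeling of $M$ has the distribution of $N$.*

*Proof.* Relabeling preserves the truth of sentences. Conversely, suppose $M\equiv N$. Use Lemma 4.1 to choose $a_k,b_k$ with
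$$(M,a_0,\dots,a_k)\equiv(N,b_0,\dots,b_k).$$
At even steps let $a_k$ be the least unused number, and at odd steps do the same for $b_k$. Distinctness is expressed by a formula, so both sequences are almost surely permutations of $\mathbb N$. The structures obtained by pulling back $M$ and $N$ along them have the same distribution. By the transfer theorem [Kal02, Theorem 6.10], we can couple so that these pullbacks are equal. ∎

In particular, if $M\equiv N$, then every invariant analytic set has the same probability for both.

Let $F$ be a countable set of formulas containing the atomic ones, and let $F_n$ consist of those with free variables among $x_0,\dots,x_{n-1}$. Regard $F$-types of $n$-tuples as points of $2^{F_n}$. For Borel $S\subseteq2^{F_n}$, there is a formula $S(\bar x)$ saying that the type of $\bar x$ lies in $S$. In the rest of this section, equivalence of formulas refers to injective tuples.

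**Lemma 4.3.** *Suppose that for every $n$ and every Borel $S\subseteq2^{F_{n+1}}$ there is a Borel $T\subseteq2^{F_n}$ such that $\exists y\notin\bar x\ S(\bar x,y)$ is almost surely equivalent to $T(\bar x)$ in both $M$ and $N$. Then each formula is almost surely equivalent to one and the same Borel condition on $F$-types in both. If also the $F_0$-theories of $M$ and $N$ have the same distribution, then $M\equiv N$.*

*Proof.* Induct on the rank of the formula. Atomic formulas, negations and countable conjunctions are immediate. For a quantifier, write $\exists y\,\psi$ as
$$\bigvee_i\psi(\bar x,x_i)\ \vee\ \exists y\notin\bar x\ \psi(\bar x,y),$$
and apply the induction hypothesis and then the assumption. The last assertion is the case $n=0$. ∎

Call a countable fragment $F$ a **Scott fragment** for $M$ if every formula is almost surely equivalent in $M$ to a Borel condition on $F$-types. Every exchangeable $M$ has one. Indeed, the measure algebra of $\mathcal D_n$ under the profile of $(M,0,\dots,n-1)$ is separable, so countably many formulas generate it. Any larger countable fragment is again a Scott fragment.

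**Theorem 4.4.** *Let $M$ and $N$ be exchangeable, and let $F$ be a Scott fragment for both. Let $\mu_n$ and $\nu_n$ be the distributions of the $F$-type of $(0,\dots,n-1)$ in $M$ and in $N$. Then $M\equiv N$ if and only if $\mu_0=\nu_0$ and, for each $n\ge1$, the measures $\mu_n$ and $\nu_n$ have the same null sets.*

*Proof.* We have $\mu_n(S)=0$ exactly when almost surely no injective tuple satisfies $S$. This proves necessity.

For sufficiency, fix a Borel $S\subseteq2^{F_{n+1}}$, and let $\pi$ be restriction of types. In $M$, the formula $\exists y\notin\bar x\ S$ is equivalent to some Borel condition $T$. For Borel $T'$, we have $T\subseteq T'$ modulo $\mu_n$-null sets exactly when $S\subseteq\pi^{-1}T'$ modulo $\mu_{n+1}$-null sets. This characterizes $T$, up to a null set, in terms of the null sets alone. So the same $T$ works in $N$, and Lemma 4.3 applies. ∎

For applications, take $F$ to be the atomic formulas. Let $\kappa_n$ be Borel probability kernels from $2^{F_n}$ to $2^{F_{n+1}}$. Say that an exchangeable $M$ **follows** $(\kappa_n)$ if the following holds for each $n$. Conditionally on some $\sigma$-algebra that determines the type $p$ of $(0,\dots,n-1)$, the types of $(0,\dots,n-1,b)$ for $b\ge n$ are i.i.d., and their distribution has the same null sets as $\kappa_n(p)$.

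**Corollary 4.5.** *If $M$ and $N$ follow the same kernels, then $M\equiv N$. Moreover, each formula is almost surely equivalent in both to a Borel condition on quantifier-free types.*

*Proof.* Apply Lemma 4.3 with $T=\{p:\kappa_n(p)(S)>0\}$. ∎

## 5. Constructing exchangeable relabelings

Trivial dcl enters only through the next lemma, a measure-theoretic form of the duplication of types in [AFP16].

**Lemma 5.1.** *Suppose $M$ has trivial dcl, and $(\bar c,a)$ is a random injective tuple. Then there is a random element $a'$, distinct from $a$ and from the entries of $\bar c$, with $(M,\bar c,a')\equiv(M,\bar c,a)$.*

*Proof.* Let $\rho$ be the profile of $(M,\bar c,a)$. Consider finite Borel measures $\gamma$ on the space of tuples $(N,\bar x,y,y')$ with $y\ne y'$. Let $\gamma^1$ and $\gamma^2$ be the profiles obtained by forgetting $y'$ and $y$, respectively. By exhaustion, choose $\gamma$ maximal subject to $\gamma^1=\gamma^2\le\rho$.

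Suppose $\rho'=\rho-\gamma^1$ is nonzero. Let $g$ be its density with respect to $\rho$, put $u=g(M,\bar c,a)$, and define
$$\tau_j(\psi)=\mathbb E\big[u;\ j\ne a,\ M\models\psi(\bar c,j)\big].$$
If every $\tau_j$ is singular to $\rho'$, there is a formula $\psi$ with $\rho'(\neg\psi)=0$ and $\tau_j(\psi)=0$ for all $j$. Then, almost surely on the event $u>0$, the point $a$ is the only solution of $\psi(\bar c,y)$. This contradicts trivial dcl.

So some $\tau_j\wedge\rho'$ is nonzero. Let $f\le1$ be its density with respect to $\tau_j$. Let $\delta$ be the distribution of $(M,\bar c,a,j)$ under the measure
$$u\,\mathbf 1_{j\ne a}\,f(M,\bar c,j)\,d\mathbb P .$$
Then $\delta^1\le\rho'$ and $\delta^2=\tau_j\wedge\rho'\le\rho'$. The average of $\delta$ and its image under exchanging $y$ and $y'$ can therefore be added to $\gamma$, contrary to maximality.

Hence $\gamma$ is the distribution of a random tuple $(N,\bar x,y,y')$ with $y\ne y'$ and
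$$(N,\bar x,y)\equiv(N,\bar x,y')\equiv(M,\bar c,a).$$
Lemma 4.1 gives $a'$ with $(M,\bar c,a,a')\equiv(N,\bar x,y,y')$. ∎

**Lemma 5.2.** *Suppose $M$ has trivial dcl, and $(a_c)_{c\in C}$ is a finite random injective tuple. There is a random injective tuple $(a_{c,i})_{c\in C,\,i\in\{0,1\}}$ such that, for every $\epsilon\in\{0,1\}^C$,*
$$\big(M,(a_{c,\epsilon(c)})_{c\in C}\big)\equiv\big(M,(a_c)_{c\in C}\big).$$

*Proof.* Put $a_{c,0}=a_c$. Taking the indices $c$ one at a time, obtain $a_{c,1}$ by applying Lemma 5.1 to $a_{c,0}$ over all other elements chosen so far. Substituting $a_{c,1}$ for $a_{c,0}$ in any selection available at that step preserves its profile. The result follows by induction. ∎

**Theorem 5.3.** *A random structure has an exchangeable relabeling if and only if it has trivial dcl.*

*Proof.* Necessity is the argument of [AFP16]. Fix $\psi$ and $\bar c$. In an exchangeable structure, the events "$b$ is the only solution of $\psi(\bar c,y)$", for $b\notin\bar c$, are disjoint and equiprobable, hence null. Trivial dcl is invariant under relabeling.

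Now suppose $M$ has trivial dcl. By Theorem 4.2 it suffices to construct an exchangeable $N\equiv M$.

*Part 1: The finite stages.*

We choose integers $1=r_0<r_1<\cdots$, and call the elements of
$$C_t=[r_t]\times\{0,1\}^t$$
the *cells* of stage $t$. For $s\le t$, a tuple $\bar c$ from $C_t$ *lies over* a tuple $\bar d$ of distinct cells of $C_s$ if truncating the binary strings in $\bar c$ to length $s$ gives $\bar d$. Empty tuples are allowed.

For a formula $\psi(\bar x,y)$, a random tuple $\bar a$ and a random finite set $B$, let $e_\psi(\bar a,B)$ be the probability that $\psi(\bar a,y)$ has a solution in $M$ but none in $B$. We construct random injective tuples $a^t=(a^t_c)_{c\in C_t}$ such that, whenever $s<t$ and $\bar c$ in $C_t$ lies over $\bar d$ in $C_s$:

1. $(M,a^t_{\bar c})\equiv(M,a^s_{\bar d})$;
2. $e_\psi\big(a^t_{\bar c},\{a^t_c:c\in C_t\}\big)\le e_\psi\big(a^s_{\bar d},[t]\big)$ for every formula $\psi$.

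Let $a^0$ be the single point $0$. Given $a^t$, apply Lemma 5.2 to define $a^{t+1}$ on $[r_t]\times\{0,1\}^{t+1}$. This gives (1).

There are finitely many triples $(s,\bar d,\bar c)$ to consider at stage $t+1$, and all their entries $a^{t+1}_{\bar c}$ are already defined. For each triple, use (1) and Lemma 4.1 to find random elements $b_0,\dots,b_t$ with
$$(M,a^{t+1}_{\bar c},b_0,\dots,b_t)\equiv(M,a^s_{\bar d},0,\dots,t).$$
Choose $r_{t+1}$ large enough that there are more new cells than such elements in total. Place in the new cells those elements that have not yet been used, and fill the remaining cells with the least unused numbers. This gives (2).

*Part 2: The limit.*

Give $\mathbb N\times2^{\mathbb N}$ the product of a geometric distribution and the coin-tossing measure, and let $\zeta=(\zeta_i)$ be an i.i.d. sequence in this space. Almost surely its terms are distinct and dense. Write $\zeta_i|t$ for the result of truncating the second coordinate to length $t$.

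Fix such a sequence $\zeta$ and a countable fragment $F$. For finite $J\subseteq\mathbb N$ and large $t$, the $\zeta_i|t$ with $i\in J$ are distinct cells of $C_t$. Consider the joint distribution of the truth values in $M$ of
$$\psi\big(a^t_{\zeta_{i_1}|t},\dots,a^t_{\zeta_{i_n}|t}\big),\qquad \psi\in F,\quad i_1,\dots,i_n\in J .$$
By (1), it does not depend on $t$. These distributions are consistent as $J$ varies. Kolmogorov's extension theorem therefore gives $\{0,1\}$-valued variables $Z_\psi(\bar\imath)$, for $\psi\in F$ and tuples $\bar\imath$ from $\mathbb N$, with these distributions conditionally on $\zeta$. Each finite-dimensional distribution is locally constant in $\zeta$, so the construction is measurable.

Let $N$ be the structure defined by the variables $Z_\psi$ for atomic $\psi$. Its distribution does not depend on $F$. It is exchangeable, because permuting the terms of $\zeta$ permutes the conditional distribution in the same way.

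*Part 3: Verifying the formulas.*

We claim that almost surely $Z_\psi(\bar\imath)=1$ exactly when $N\models\psi(\bar\imath)$, for all $\psi\in F$ and all $\bar\imath$. We work conditionally on $\zeta$ and induct on $\psi$.

Equality is correct because each $a^t$ is injective. For a fixed finite set of indices, the $Z_\psi$ are distributed as actual truth values. So they almost surely respect negation and countable conjunction, and satisfy $Z_\psi(\bar\imath,j)\le Z_{\exists y\psi}(\bar\imath)$.

It remains to find witnesses. After identifying variables if necessary, assume $\bar\imath$ is injective. Fix $s$ such that $\bar d=\zeta_{\bar\imath}|s$ is a tuple of distinct cells of $C_s$. For $t>s$, density of $\zeta$ lets us extend $\bar\imath$ to a finite set $J$ on which $j\mapsto\zeta_j|t$ is a bijection onto $C_t$. By (2), the conditional probability that
$$Z_{\exists y\psi}(\bar\imath)=1\quad\text{and}\quad Z_\psi(\bar\imath,j)=0\ \text{ for all }j\in J$$
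is at most $e_\psi(a^s_{\bar d},[t])$. This tends to $0$ as $t\to\infty$, which proves the claim.

For a sentence $\varphi\in F$, we conclude that
$$\mathbb P[N\models\varphi]=\mathbb P[Z_\varphi=1]=\mathbb P[M\models\varphi].$$
Since $F$ was arbitrary, $N\equiv M$. ∎

## 6. Random-free representations

By Theorem 2.3, every ergodic structure is a local function of the Gaussian array $\xi$. We show that $\xi$ is a rearrangement of an array with randomness only at the vertices.

Let $D$ be the set of $z\in\mathbb R^{\mathbb N}$ with $\sup_j|z_j|/(j+1)<\infty$. It has full measure for the standard Gaussian product measure $\lambda$. For a nonempty finite $A\subseteq D$, put
$$\eta(A)=\sum_{j}2^{-j}\prod_{z\in A}z_j .$$
Let $(z^i)$ be a $\lambda$-i.i.d. sequence, and put $\eta_A=\eta(\{z^i:i\in A\})$ for $A\in\mathcal P$.

**Lemma 6.1.** *Some random permutation of $\mathbb N$ carries $(\eta_A)_{A\in\mathcal P}$ to an array distributed as $\xi$.*

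*Proof.* Regard an array $u$ as a structure, with a $k$-ary relation "$u_{\{x_1,\dots,x_k\}}<q$" on injective tuples for each $k\ge1$ and each rational $q$. The quantifier-free type of a tuple is then the family of labels of its nonempty subsets. By Corollary 4.5 and Theorem 4.2, it suffices to show that both arrays follow the kernels that choose all new labels as independent standard Gaussians. This is clear for $\xi$.

For $\eta$, condition on $z^0,\dots,z^{n-1}$. The vectors $(\eta_{A\cup\{b\}})_{A\subseteq[n]}$, for $b\ge n$, are then i.i.d. and Gaussian. A nontrivial linear combination of their coordinates has the form
$$\sum_j2^{-j}\,p(z^0_j,\dots,z^{n-1}_j)\,z^b_j ,$$
where $p$ is a nonzero multilinear polynomial. Almost surely the points $(z^0_j,\dots,z^{n-1}_j)$ are dense in $\mathbb R^n$, and then every such combination has positive variance. So the conditional distribution is nondegenerate, and has the same null sets as Lebesgue measure. ∎

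**Theorem 6.2.** *Every ergodic structure is the distribution of a relabeling of the sample from some measured structure.*

*Proof.* Write the ergodic structure as $\Phi(\xi)$ with $\Phi$ local. Define a Borel structure $\mathbb M$ on $D$ by applying the sets $B_\psi$ to the labels $\eta(A)$. The sample from $(\mathbb M,\lambda)$ is $\Phi((\eta_A)_A)$. Now use Lemma 6.1 and the equivariance of $\Phi$. ∎

For example, every graphon has a $\{0,1\}$-valued counterpart whose infinite random graph can be coupled with its own so that the two are almost surely isomorphic. Applying the same proof to the family $\Phi_r$ of Theorem 2.3 gives the following.

**Corollary 6.3.** *For a random structure $M$, the following are equivalent.*

1. *$M$ has trivial dcl.*
2. *$M$ has an exchangeable relabeling.*
3. *Some relabeling of $M$ is distributed as the sample from a measured structure chosen at random from a Borel family.*

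## 7. A dichotomy for isomorphism invariants

Fix a measured structure $(\mathbb M,\lambda)$. A **block** is a sequence of points of $\mathbb M$, and we give the space of blocks the measure $\lambda^{\mathbb N}$. For a nonempty countable set $Z$ of blocks, let $\mathbb M_Z$ be the substructure on all their entries.

If the blocks have disjoint ranges, a surjective coloring $Z\to\{1,2,3\}$ expands $\mathbb M_Z$ by three unary predicates $U_1,U_2,U_3$. We call this expansion a **colored union**.

**Lemma 7.1.** *Suppose a sentence $\theta$ holds almost surely in the colored union of three independent blocks. Then there is an uncountable Borel set $P$ of injective blocks with pairwise disjoint ranges such that every colored union of countably many blocks from $P$ satisfies $\theta$.*

*Proof.* Fix a countable fragment $F$ containing $\theta$. Take finitely many independent blocks and a surjective coloring. Almost surely:

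- (a) all entries are distinct;
- (b) the colored union satisfies $\theta$;
- (c) each subunion using all three colors is an $F$-elementary substructure.

For (b), merge the blocks of each color into one. For (c), we use the Tarski–Vaught test. Fix $\psi(\bar x,y)\in F$, a tuple $\bar a$ of positions, and a color. As $b$ ranges over the positions of that color outside $\bar a$, the truth values of $\psi(\bar a,b)$ form an exchangeable sequence. By de Finetti's theorem, almost surely, if one is true then one is true in each block of that color.

Mycielski's theorem [My] states that, given countably many conull sets of finite tuples from an atomless standard probability space, there is an uncountable Borel set all of whose injective tuples lie in the given sets of the corresponding length. Choose $P$ in this way for (a)–(c) and all colorings. Any countable colored union from $P$ is the union of an $F$-elementary chain of finite colored unions, so it satisfies $\theta$. ∎

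**Theorem 7.2.** *Let $\mu$ be an ergodic structure, let $\varphi\in\mathrm{Th}(\mu)$, and let $E$ be an analytic equivalence relation on a Polish space. Let $h$ be a Borel homomorphism from isomorphism on $\mathrm{Mod}(\varphi)$ to $E$. Then one of the following holds.*

1. *The map $h$ sends a $\mu$-conull set into a single $E$-class.*
2. *There is a Borel homomorphism $g$ from $=^+$ to isomorphism on $\mathrm{Mod}(\varphi)$ such that $h\circ g$ reduces $=^+$ to $E$.*

*Proof.* For countable models of $\varphi$, write $M\sim N$ if $h$ sends their copies on $\mathbb N$ to $E$-equivalent points. Each $\sim$-class is invariant and analytic, so it has measure $0$ or $1$. Assume (1) fails. Then every class is null, and by Fubini's theorem two independent samples are almost surely inequivalent. By Theorem 6.2, we may assume that $\mu$ is the distribution of the sample from $(\mathbb M,\lambda)$.

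Take independent blocks $y_1,\dots,y_4$, and write $\mathbb M_{12}$ for $\mathbb M_{\{y_1,y_2\}}$, and similarly for other index sets. By the Hewitt–Savage law, each of the events
$$\mathbb M_{12}\sim\mathbb M_1,\qquad \mathbb M_{12}\sim\mathbb M_{13}$$
has probability $0$ or $1$. If the first has probability $1$, then by symmetry $\mathbb M_1\sim\mathbb M_{12}\sim\mathbb M_2$ almost surely. If the second does, then $\mathbb M_{12}\sim\mathbb M_{13}\sim\mathbb M_{34}$ almost surely. In either case two independent samples are equivalent. So both events are null.

Let $W$ be the set of structures partitioned into infinite sets $U_1,U_2,U_3$ whose restrictions to
$$U_1,\qquad U_1\cup U_2,\qquad U_1\cup U_3$$
satisfy $\varphi$ and are pairwise $\sim$-inequivalent. This set is invariant and coanalytic, and it almost surely contains the colored union of three independent blocks. Take a Borel subset of $W$ of full probability, and separate its saturation from the complement of $W$ by an invariant Borel set. We obtain a sentence $\theta$ that holds almost surely and has $\mathrm{Mod}(\theta)\subseteq W$. Let $P$ be given by Lemma 7.1.

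Fix $p_*\in P$ and a Borel injection $p\colon2^{\mathbb N}\to P\setminus\{p_*\}$. For $z\in(2^{\mathbb N})^{\mathbb N}$, put
$$Z(z)=\{p_*\}\cup\{p(z_n):n\in\mathbb N\},$$
and let $g(z)$ be $\mathbb M_{Z(z)}$, enumerated in a Borel way. It satisfies $\varphi$: give $Z(z)$ color $1$, and add two further blocks of colors $2$ and $3$. If $z=^+z'$, then $g(z)\cong g(z')$.

Otherwise, put $Z=Z(z)$ and $Z'=Z(z')$, and assume by symmetry that $Z\setminus Z'\ne\emptyset$. Give $Z\cap Z'$ color $1$ and $Z\setminus Z'$ color $2$. Give color $3$ to $Z'\setminus Z$, or to one further block if that set is empty. The colored union lies in $W$. Its restriction to $U_1\cup U_2$ is $\mathbb M_Z$, while $\mathbb M_{Z'}$ is its restriction to $U_1\cup U_3$ or to $U_1$. Hence $g(z)\not\sim g(z')$. ∎

**Corollary 7.3.** *If a sentence has a properly ergodic model, then $=^+$ is Borel reducible to isomorphism on its countable models.*

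*Proof.* Take $E$ to be isomorphism and $h$ the identity. ∎

The bound is attained by the kaleidoscope random predicate. Example 3.4 shows that isomorphism can be strictly more complex. We do not determine which higher degrees occur.

## 8. Oligomorphic groups

Let $\mathbb K$ be a countably infinite $\aleph_0$-categorical structure and $G=\mathrm{Aut}(\mathbb K)$. Algebraic closure is taken in $\mathbb K^{\mathrm{eq}}$, and $A_0=\mathrm{acl}(\emptyset)$. The image $H$ of $G$ in $\mathrm{Sym}(A_0)$ is compact, since $A_0$ is a union of finite orbits and every elementary permutation of it extends to an automorphism.

For a measure-preserving action of $G$ and $A\subseteq\mathbb K^{\mathrm{eq}}$, let $\mathcal F_A$ be generated by the events almost surely fixed by the pointwise stabilizer of some finite subset of $A$. We use the following theorem of Jahel and Tsankov [JT, Theorem 3.4]:

> *If $A$ and $B$ are algebraically closed, then $\mathcal F_A$ and $\mathcal F_B$ are conditionally independent over $\mathcal F_{A\cap B}$. For $\mathbb K=(\mathbb Q,<)$, this holds for all $A,B\subseteq\mathbb Q$.*

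To pass from $G$ to $\mathrm{Sym}(\mathbb N)$, we present $\mathbb K$ as an Ehrenfeucht–Mostowski model with an additional separation property.

**Lemma 8.1.** *There are countably many symbols $t$ of positive arity, and elements $t(\bar q)\in\mathbb K$ indexed by increasing tuples of rationals, such that:*

- *(a) every element of $\mathbb K$ has this form;*
- *(b) the type of $(t_1(\bar q_1),\dots,t_k(\bar q_k))$ depends only on the symbols and the order type of the concatenated arguments;*
- *(c) if all arguments in a tuple $\bar c$ of such elements are smaller than all arguments in a tuple $\bar d$, then $\mathrm{acl}(\bar c)\cap\mathrm{acl}(\bar d)=A_0$.*

*Proof.* Work in a large saturated model of the theory of $\mathbb K^{\mathrm{eq}}$. Neumann's lemma and compactness give the following fact: if $C\subseteq A\cap B$ is algebraically closed and $A,B$ are countable, then some automorphism over $C$ moves $A$ to a set meeting $B$ only in $C$.

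We construct countable elementary submodels $N_{ij}$, for natural numbers $i\le j$, which increase with the interval $[i,j]$ and satisfy
$$N_{ij}\cap N_{0,j-1}=N_{i,j-1}.\tag{$*$}$$
Here $N_{j,j-1}$ means $A_0$. Given the models with second index less than $j$, treat $i=j,j-1,\dots,0$ in turn. Choose $N_{ij}$ containing $N_{i,j-1}$ and, if $i<j$, containing $N_{i+1,j}$. Then move $N_{ij},\dots,N_{jj}$ together by an automorphism over $N_{i,j-1}$ to arrange $(*)$.

For $i'>i$, this move preserves the equation $N_{i'j}\cap N_{i,j-1}=N_{i',j-1}$. Since $N_{i'j}\subseteq N_{ij}$, the earlier instances of $(*)$ still hold. Iterating $(*)$ shows that $N_{0k}\cap N_{ij}=A_0$ whenever $k<i$.

Now introduce symbols in $\omega$ rounds. For each $n\ge1$ and each first-order formula $\psi(y)$ whose parameters are earlier symbols applied to subtuples of $(q_1,\dots,q_n)$, introduce an $n$-ary symbol $t$. For increasing $\bar q\in\mathbb N^n$, choose $t(\bar q)$ in the home sort of $N_{q_1q_n}$, solving the corresponding instance of $\psi$ if it has a solution. This family satisfies (c).

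Ramsey's theorem and compactness give a family indexed by $\mathbb Q$ that satisfies (b). There are finitely many types in each arity, so we can arrange that each finite part has the type of a part of the original family with the same symbols and order type. Thus (c) and the witnessing property persist. By the Tarski–Vaught test, the new elements form a countable elementary submodel, which is isomorphic to $\mathbb K$. ∎

**Proposition 8.2.** *Let $X$ be a standard Borel $G$-space with an ergodic invariant probability measure $\mu$. There are an ergodic structure $\nu$, a sentence $\theta\in\mathrm{Th}(\nu)$, and a Borel homomorphism $\Psi$ from isomorphism on $\mathrm{Mod}(\theta)$ to orbit equivalence on $X$, such that $\Psi_*\nu$ and $\mu$ agree on invariant analytic sets.*

*Proof.* By [BK, Theorem 2.7.4], we may regard $X$ as an invariant Borel set of $L$-structures on the domain of $\mathbb K$, for some $L$. The group $\Gamma=\mathrm{Aut}(\mathbb Q,<)$ acts continuously on $\mathbb K$ by $\gamma\,t(\bar q)=t(\gamma\bar q)$, and hence acts on $X$.

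Put $\mathcal F=\mathcal F_{A_0}$, and let $\mathcal I$ be the $\sigma$-algebra of almost surely $\Gamma$-invariant sets. We claim that $\mathcal I=\mathcal F$. Since $\Gamma$ has no proper open subgroup of finite index, it fixes $A_0$ pointwise, so $\mathcal F\subseteq\mathcal I$.

Conversely, approximate a real function $f\in L^2(\mathcal I)$ by a function $f_1$ of the structure on a finite tuple. Choose $\gamma$ moving all arguments of this tuple to the right of all of them. Then $f_2=\gamma f_1$ approximates $f$ equally well. By Lemma 8.1(c) and [JT],
$$\langle f_1,f_2\rangle=\big\langle\mathbb E(f_1\mid\mathcal F),\,\mathbb E(f_2\mid\mathcal F)\big\rangle .$$
In the limit, $\|f\|_2=\|\mathbb E(f\mid\mathcal F)\|_2$, which proves the claim.

For an $L$-structure $M$ on $\mathbb K$, let $\widehat M$ be the expansion of $(\mathbb Q,<)$ recording which atomic formulas $R(t_1(\bar q_1),\dots,t_k(\bar q_k))$ hold in $M$. The map $M\mapsto\widehat M$ is continuous, injective and $\Gamma$-equivariant. Disintegrate $\mu=\int\mu_\omega\,d\omega$ over $\mathcal F$. Almost every $\mu_\omega$ is concentrated on $X$ and has the following properties.

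1. The distribution of $\widehat M$ on an increasing tuple depends only on its length.
2. The restrictions of $\widehat M$ to disjoint finite sets are independent.
3. The measures $\mu_\omega$ and $\mu$ agree on $G$-invariant analytic sets.

Properties (1) and (2) amount to countably many identities. They follow from $\mathcal F=\mathcal I$ and, for (2), from [JT] applied to $\Gamma$.

For (3), choose a Borel section $s\colon H\to G$. The action of $G$ on $L^2(\mathcal F)$ factors through $H$, and averaging over Haar measure projects onto the constants, by ergodicity. So for each bounded Borel $f$ and almost every $\omega$,
$$\int_H\mu_\omega(f\circ s(k))\,dk=\mu(f).$$
Using countably many $f$, we get $\int_Hs(k)_*\mu_\omega\,dk=\mu$ for almost every $\omega$. This implies (3).

Fix such an $\omega$. Draw $M$ from $\mu_\omega$, and independently order $\mathbb N$ by i.i.d. uniform variables. Choose, in a Borel way, an isomorphism of each dense order without endpoints on $\mathbb N$ with $\mathbb Q$, and use it to transport $\widehat M$ to $\mathbb N$. By (1), the resulting structure is exchangeable. By (1) and (2), its restrictions to disjoint finite sets are independent. Its distribution is therefore an ergodic structure $\nu$.

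Let $\theta$ define the invariant Borel set of structures that, transported to $\mathbb Q$ by the chosen isomorphism, equal $\widehat M$ for some $M\in X$. Let $\Psi$ return this $M$. Isomorphic inputs give outputs in the same $\Gamma$-orbit, and $\Psi_*\nu=\mu_\omega$. ∎

**Theorem 8.3.** *Let $G$ be the automorphism group of a countable $\aleph_0$-categorical structure. Let $X$ be a standard Borel $G$-space with an ergodic invariant probability measure $\mu$.*

1. *There is a Borel map from a permutation-invariant conull subset of $[0,1]^{\mathbb N}$ to $X$ that sends rearrangements of a sequence into one orbit, and pushes the product measure to a measure agreeing with $\mu$ on invariant Borel sets.*
2. *Let $h$ be a Borel homomorphism from orbit equivalence on an invariant conull Borel set to an analytic equivalence relation $E$. Then either $h$ sends a conull set into one $E$-class, or ${=^+}\le_BE$.*

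*In particular, either one orbit has full measure, or $=^+$ is Borel reducible to orbit equivalence on every invariant conull Borel set.*

*Proof.* Take $\nu$ and $\Psi$ from Proposition 8.2. For (1), apply Theorem 6.2 to $\nu$, identify the underlying measure space with $[0,1]$, and compose the sampling map with $\Psi$.

For (2), apply Theorem 7.2 to $h\circ\Psi$, whose domain is an invariant $\nu$-conull Borel set. If the preimage of an $E$-class under $h\circ\Psi$ is $\nu$-conull, then its preimage under $h$ is $\mu$-conull. The last assertion is the case in which $h$ is the identity. ∎
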